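\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\An}{\mathbb A}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}\newcommand{\Hi}{\mathcal H}\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}\newcommand{\Po}{\mathcal P}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\ii}{\mathrm i}\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\SU}{\mathrm{SU}(2)}\newcommand{\bS}{\mathbf S}
\newcommand{\jv}{\mathsf j}\newcommand{\tv}{\mathsf t}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
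\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Strictly local massless models and the $\SU$-current net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bischoff and Tanimoto associated a Borchers triple with each set of left-left, right-right and left-right scattering matrices, and left open whether it has local observables. We prove strict locality for the even parts of an infinite family of these triples. One chiral component carries the nondiagonal S-matrix of the $\SU$-Thirring model, and the left-right scattering is not constant. We obtain interacting, asymptotically complete massless Haag-Kastler nets without a minimal length, together with their massive counterparts.

We also prove the conjecture of Zamolodchikov and Zamolodchikov in its operator-algebraic form: the even part of the one-dimensional Borchers triple of the $\SU$-Thirring S-matrix is that of the $\SU$-current net at level $1$.
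\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the construction of two-dimensional quantum field models from the algebra of a wedge. The observables of a double cone are then defined by an intersection of two wedge algebras \cite{Borchers92}, and the main difficulty is strict locality, namely the cyclicity of the vacuum for these intersections. Building on the scattering theory of waves \cite{DT11,Tanimoto12}, Bischoff and Tanimoto constructed a massless and a massive Borchers triple from any compatible set of left-left, right-right and left-right S-matrices \cite[Proposition 3.20, Theorem 4.2]{BT}. Their strict locality was not decided there. For massive models it has been studied through modular nuclearity and the split property \cite{Lechner08,Tanimoto14,AL17}; for nondiagonal S-matrices the result of \cite{AL17} rests on a conjectural intertwiner. These arguments need a mass gap. On the lightray, the question was answered in \cite{BLM11} for the constant scattering functions $\pm1$.

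Here we consider a doublet of particles, called spinons, with the S-matrix of the $\SU$-Thirring model. We couple them to a chain of $r$ fermions of alternating chirality, for any $r\ge0$. We show that the even parts of the resulting massless, massive and one-dimensional triples are strictly local (Theorem \ref{th:local}). For $r\ge1$ the massless nets are interacting. We are not aware of an earlier strictly local massless model with nondiagonal chiral scattering. We then identify the spinon component. According to a conjecture of Zamolodchikov and Zamolodchikov \cite{ZZ92}, as formulated in \cite[Section 5.2]{BT}, it should be the $\SU$-current algebra. We prove that its even part is the $\SU$-current net at level $1$ (Theorem \ref{th:zz}), and that the restriction to the even part is necessary. In particular this net has the semigroup of Longo-Witten endomorphisms asked for in \cite{BT}.

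In the form factor program the currents of the $\SU$-Thirring model are given by series \cite{Smirnov92}, and Nakayashiki found a space of form factors with the level $1$ character \cite{Nakayashiki04}. We do not use such series. We approximate the wedge algebra by the operators on the level $1$ modules of $U_q(\widehat{\mathfrak{sl}}_2)$, with a Gibbs state in place of the vacuum. This picture comes from the solution of the XXZ chain \cite{DFJMN,JM,Miki94}; a continuum version is due to Lukyanov \cite{Lukyanov95}. The fermions are realized by the coset construction of \cite{JS98}. Our main observation is that the characters of these modules bound, in the limit $q\to-1$, the norms of the vectors created by the current and the stress tensor. The higher conserved charges then show that these few local vectors already force strict locality.

The plan is the following. Section \ref{sec:prelim} introduces the models and collects the known facts on vertex operators. In Section \ref{sec:periodic} we study the approximating models and construct the charges of a wedge. Strict locality is proved in Section \ref{sec:local} and the current net is identified in Section \ref{sec:ray}. Section \ref{sec:outlook} lists what remains open.

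\section{Preliminaries}\label{sec:prelim}

\subsection{Borchers triples and localized vectors}

We use lightray coordinates $c=(t_+,t_-)$, in which the right wedge is $W_{\mathrm R}=\{t_+<0<t_-\}$. A {\bf Borchers triple} $(\M,T,\Omega)$ consists of a von Neumann algebra, a representation $T(c)=\ee^{\ii(t_+P_++t_-P_-)}$ with $P_\pm\ge0$ and an invariant vector which is cyclic and separating for $\M$, such that $\M(c):=\Ad T(c)(\M)\subset\M$ for $c\in W_{\mathrm R}$. The double cone $O=(c_1+W_{\mathrm R})\cap(c_2-W_{\mathrm R})$ has the algebra $\A(O)=\M(c_1)\cap\M(c_2)'$. The triple is {\bf strictly local} if $\Omega$ is cyclic for every $\A(O)$, and then $\A$ is a Haag-Kastler net. If $P_+=0$, the triple is {\bf one-dimensional} and $\A(O)=\A(I)$ depends only on an interval $I$ of the $t_-$-axis. In the strictly local case these algebras extend to a M\"obius covariant net on $S^1$ \cite{GLW98}.

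Scalar products are linear in the second entry. For a vector $\xi$ put
\[
\Lambda_\xi(B)=\la\xi,B\Omega\ra-\la B^*\Omega,\xi\ra .
\]
This functional is weakly continuous in $B$. We call $\xi$ {\bf localized in $O$} if $\Lambda_\xi$ vanishes on $\A(O)'$. An example is $A\Omega$ with $A=A^*\in\A(O)$.

\begin{lemma}\label{lm:localized}
A vector $\xi$ localized in $O$ belongs to $\overline{\A(O)\Omega}$.
\end{lemma}
\begin{proof}
The projection $p$ onto $(\A(O)\Omega)^\perp$ lies in $\A(O)'$ and $p\Omega=0$. Hence $\la p\xi,B\Omega\ra=\Lambda_\xi(pB)=0$ for $B\in\A(O)'$. Since $\Omega$ is cyclic for $\A(O)'$, we get $p\xi=0$.
\end{proof}

\subsection{The models}\label{sec:models}

\subsubsection*{Scattering matrices}
Let $u=e_1\otimes e_1+e_2\otimes e_2\in\CC^2\otimes\CC^2$ and $E=|u\ra\la u|$. With $y=\ii\theta/2\pi$ put
\[
S_0(\theta)=-\frac{\Gamma(1+y)\Gamma(\frac12-y)}{\Gamma(1-y)\Gamma(\frac32+y)}\Big((\tfrac12+y)1-yE\Big),
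\qquad s(\theta)=\frac{1+\ii\ee^\theta}{1-\ii\ee^\theta}.
\]
The matrix $S_0$ is the S-matrix of the $\SU$-Thirring model in its crossing symmetric form. Conjugating every second tensor factor by the Pauli matrix $\sigma^2$ turns $1-E$ into the flip and gives the manifestly invariant form.

Fix $r\ge0$ and let $\K=\K_0\oplus\dots\oplus\K_r$, with $\K_0=\CC^2$ (spinons) and $\K_j=\CC$ for $j\ge1$ (fermions). We call $j$ the {\bf type}. Indices $\alpha,\beta,\dots$ refer to the standard basis of $\K$, and $\bar\alpha=\alpha$. Let $\bS(\theta)$ act as $S_0(\theta)$ on $\K_0\otimes\K_0$, as $-1$ on $\K_j\otimes\K_j$ for $j\geq1$, and as $s_{ij}(\theta)$ times the flip on $\K_i\otimes\K_j$ for $i\ne j$, where
\[
s_{j,j+1}=s,\qquad s_{j+1,j}=-s,\qquad s_{ij}=1\quad(|i-j|\ge2).
\]
Since $s(\theta+\ii\pi)=s(\theta)^{-1}=-s(-\theta)$, the matrix $\bS$ satisfies the conditions of \cite[Proposition 3.3]{BT}, as $S_0$ does. For $r=1$, a massive S-matrix of this form occurs in \cite{ST03}.

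The $\bS$-symmetric Fock space $\Hi$ over $L^2(\RR,\K)$ carries creation and annihilation operators with
\begin{equation}\label{eq:zf}
\begin{aligned}
z^\dagger_\alpha(\theta)z^\dagger_\beta(\theta')&=\bS^{\gamma\delta}_{\alpha\beta}(\theta-\theta')z^\dagger_\gamma(\theta')z^\dagger_\delta(\theta),\qquad\text{and the same for }z,\\
z_\alpha(\theta)z^\dagger_\beta(\theta')&=\bS^{\gamma\delta}_{\alpha\beta}(\theta+\ii\pi-\theta')z^\dagger_\gamma(\theta')z_\delta(\theta)+\delta_{\alpha\beta}\delta(\theta-\theta').
\end{aligned}
\end{equation}
Let $\E$ be the space of smooth $\K$-valued functions on $\RR+\ii[0,\pi]$ which are holomorphic inside and have Gaussian decay, together with each derivative. For $f\in\E$ the field
\[
\phi(f)=\int\big(f^\alpha(\theta)z^\dagger_\alpha(\theta)+f^\alpha(\theta+\ii\pi)z_\alpha(\theta)\big)\dd\theta
\]
is bounded (Lemma \ref{lm:bounded}). Let $\Po$ be the unital $*$-algebra of polynomials in the fields and $\M=\Po''$. By \cite[Proposition 3.12]{BT}, $\Omega$ is cyclic and separating for $\M$, the modular operator is $\Delta=\ee^{-2\pi K}$ with $K=\mathrm d\Gamma(-\ii\partial_\theta)$, and $J$ is complex conjugation followed by reversal of the tensor factors. We write $\Po'=J\Po J$.

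Let $\E_0\subset\E$ consist of the entire functions with Gaussian decay in every horizontal strip. Convolution with narrow Gaussians approximates $f\in\E$ and its derivatives by elements of $\E_0$, under common Gaussian bounds. The wave functions of $ab'\Omega$, for $a\in\Po$ and $b'\in\Po'$, inherit these bounds. Hence the identities and inequalities below extend from $\E_0$ to $\E$ by dominated convergence.

\subsubsection*{Translations}
Choose $m_j^\pm\ge0$ with $m_j^++m_j^->0$, and let $P_\pm$ be the second quantization of multiplication by $m_j^\pm\ee^{\mp\theta}$ on type $j$. Then $\Ad T(c)(\Po)\subset\Po$ for $c\in\overline{W_{\mathrm R}}$, and $(\M,T,\Omega)$ is a Borchers triple. Three choices are of interest.
\begin{enumerate}
\item[(a)] $(m_j^+,m_j^-)=(1,0)$ for odd $j$ and $(0,1)$ for even $j$. This is the massless triple of \cite[Proposition 3.20]{BT}. Here $R^+$ and $R^-$ are given by the restrictions of $\bS$ to the odd and to the even types, and the left-right scattering function between an odd type $j$ and an even type $i$ is $s_{ij}$. Indeed, for odd types take the reflected creation operators, whose fields generate $\M_+'$, at momentum $\ee^{-\theta}$. For even types take the creation operators of $\M_-$ at momentum $\ee^\theta$, conjugated by the wave S-matrix $\tilde S$. Together they satisfy \eqref{eq:zf} and have $\Omega$ as a cyclic Fock vacuum.
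\item[(b)] All $m_j^\pm=1$. This is the massive triple of \cite[Theorem 4.2]{BT} for the same data.
\item[(c)] All $(m_j^+,m_j^-)=(0,1)$. This is the restriction of (b) to the lightray.
\end{enumerate}

\subsubsection*{The even part}
Let $\Po_\ev$ be generated by the products $\phi(f)\phi(g)$ with $f,g$ of the same type. Then $\Hi_\ev=\overline{\Po_\ev\Omega}$ is the subspace with an even number of particles of each type. Let $\M_\ev$ be the weak closure of $\Po_\ev$ on $\Hi_\ev$. We call $(\M_\ev,T,\Omega)$ the {\bf even triple}. Its modular objects are the restrictions of $\Delta$ and $J$, so $\M_\ev'$ is generated by $\Po'_\ev=J\Po_\ev J$. By Takesaki's theorem, $\M_\ev$ is the fixed point algebra of $\ZZ_2^{r+1}$ in $\M$.

For $g\in\SU$ let $V(g)$ act by $\cdots\otimes\bar g\otimes g\otimes\bar g$ on the spinon indices, in the order in which they occur. This respects the symmetrization, because $E$ commutes with $g\otimes\bar g$. It commutes with $T$, $K$ and the fermion fields. For $f$ of type $0$, $\Ad V(g)(\phi(f))$ equals $\phi(\bar gf)$ or $\phi(gf)$ on vectors with even or odd spinon number, respectively. Hence $\Ad V(g)$ preserves $\Po_\ev$ on $\Hi_\ev$, and by modular theory also $\Po_\ev'$. Let $Q^1,Q^2,Q^3$ be the generators, $[Q^k,Q^l]=\ii\epsilon_{klm}Q^m$, chosen so that $Q=Q^3$ belongs to the real rotations. Then $Q$ is the second quantization of $v_\pm\mapsto\pm\frac12v_\pm$, where $v_\pm=(e_1\pm\ii e_2)/\sqrt2$. For $X=K,Q$ we have $[X,\phi(f)]=\phi(Xf)$ on all of $\Hi$.

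\subsection{Vertex operators}\label{sec:vo}

We recall facts from \cite{DFJMN,JM}; see also \cite[Appendix A]{JKKKM} and \cite[Section 2]{JS98}. Let $\ep>0$ and
\[
x=-q=\ee^{-\pi\ep},\qquad L=\pi/\ep,\qquad (z)_\infty=\prod_{k\ge0}(1-x^{4k}z),\qquad \mathsf g=\frac{(x^2)_\infty}{(x^4)_\infty}.
\]
Let $\mathcal V$ be the sum of the two irreducible highest weight modules of $U_q(\widehat{\mathfrak{sl}}_2)$ of level $1$, with principal degree $D$ and $\mathfrak{sl}_2$-weight $\mathsf n$. Its character is
\begin{equation}\label{eq:char}
\Tr t^Dy^{\mathsf n}=\sum_{n\in\ZZ}t^{n(n-1)/2}y^n\prod_{k\ge1}(1-t^{2k})^{-1}.
\end{equation}
With $\CC^2_\zeta$ the evaluation module, there are intertwiners $\Phi(\zeta):\mathcal V\to\mathcal V\otimes\CC^2_\zeta$ and $\Psi(\zeta):\CC^2_\zeta\otimes\mathcal V\to\mathcal V$ which exchange the two summands (our $\Psi$ is $\Psi^*$ in \cite{JM}). They are unique if their matrix elements between highest weight vectors are normalized to $1$. The components $\Phi_\mu,\Psi_\mu$ in the basis $v_\pm$ change $\mathsf n$ by $-\mu$ and $\mu$, respectively. They are formal series in which the coefficient of $\zeta^n$ raises $D$ by $n$. By \eqref{eq:char}, replacing $\zeta$ by $-\zeta$ multiplies them by $\pm\mu(-1)^{\mathsf n}$. Define
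\[
\check R(\zeta)=\frac{(x^2\zeta^2)_\infty(x^4\zeta^{-2})_\infty}{\zeta\,(x^2\zeta^{-2})_\infty(x^4\zeta^2)_\infty}\,\check R_0(\zeta),\qquad
\tau(\zeta)=\frac{(q\zeta^2)_\infty(q^3\zeta^{-2})_\infty}{\zeta\,(q\zeta^{-2})_\infty(q^3\zeta^2)_\infty},
\]
where $\check R_0$ fixes $v_\pm\otimes v_\pm$ and
\[
\check R_0(\zeta)\,v_\pm\otimes v_\mp=\frac{(1-x^2)\zeta\,v_\pm\otimes v_\mp-x(1-\zeta^2)\,v_\mp\otimes v_\pm}{1-x^2\zeta^2}.
\]
The matrix $\check R$ is symmetric, crossing symmetric, unitary for $|\zeta|=1$, and $\check R(\zeta)\check R(1/\zeta)=1$. With $w=\zeta_2/\zeta_1$, the following hold for matrix elements.
\begin{enumerate}
\item[(V1)] $\Phi(\zeta_1)\Phi(\zeta_2)$ converges for $|w|<x^{-2}$, and the mixed products converge for $|w|<x^{-1/2}$. The product $\Psi(\zeta_1)\Psi(\zeta_2)$ converges for $|w|<x$ and extends to $|w|<x^{-1}$ with poles only at $w=\pm x$. The singular part of $\Psi_{-\mu}(\zeta_1)\Psi_\nu(\zeta_2)$ is $\mathsf g\,\delta_{\mu\nu}(w/x)^m/(1-w^2/x^2)$, where $m\in\{0,1\}$ is given by $(-1)^m=\mu(-1)^{\mathsf n}$.
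\item[(V2)] After analytic continuation,
\begin{align*}
\Phi_\mu(\zeta_1)\Phi_\nu(\zeta_2)&=\check R^{\mu'\nu'}_{\mu\nu}(w)\,\Phi_{\mu'}(\zeta_2)\Phi_{\nu'}(\zeta_1),\\
\Psi_\mu(\zeta_1)\Psi_\nu(\zeta_2)&=-\check R^{\mu'\nu'}_{\mu\nu}(1/w)\,\Psi_{\mu'}(\zeta_2)\Psi_{\nu'}(\zeta_1),\\
\Psi_\mu(\zeta_1)\Phi_\nu(\zeta_2)&=\tau(1/w)\,\Phi_\nu(\zeta_2)\Psi_\mu(\zeta_1).
\end{align*}
\item[(V3)] $\mathsf g\sum_\mu\Phi_{-\mu}(\zeta/x)\Phi_\mu(\zeta)=1$ and $\mathsf g\,\Phi_\mu(\zeta)\Phi_{-\nu}(\zeta/x)=\delta_{\mu\nu}$.
\end{enumerate}

\begin{lemma}\label{lm:unitary}
There is a scalar product on $\mathcal V$ for which $D$ and $\mathsf n$ are symmetric and, as formal series on $|\zeta|=1$,
$\Phi_\mu(\zeta)^*=\Phi_{-\mu}(\zeta/x)$ and $\Psi_\mu(\zeta)^*=\Psi_{-\mu}(\zeta/x)$.
\end{lemma}
\begin{proof}
Let $e_i,f_i,t_i$ be the Chevalley generators, with coproduct $e_i\mapsto e_i\otimes1+t_i\otimes e_i$. Take the hermitian form with orthonormal highest weight vectors for which $t_i^*=t_i$ and $e_i^*=q^{-1}f_it_i$. Up to an even power of $q$ on each weight space this is Kashiwara's polarization, for which the crystal basis is orthonormal at $q=0$ \cite{Kashiwara91}. So it is positive for small $|q|$. The Gram matrices of the monomials in the $f_i$ are continuous in $q\in(-1,0)$, and their rank is constant by \eqref{eq:char}. Hence the form is positive definite for all such $q$.

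The intertwining relations of $\Psi(\zeta)$ with $e_1$ and $e_1^*$ are
\[
e_1\Psi_+=q\Psi_+e_1,\quad e_1\Psi_-=q^{-1}\Psi_-e_1+\zeta\Psi_+,\quad
e_1^*\Psi_-=q^{-1}\Psi_-e_1^*,\quad e_1^*\Psi_+=q\Psi_+e_1^*+\zeta^{-1}\Psi_- ,
\]
and those of $\Phi(\zeta)$ are
\[
[\Phi_-,e_1]=[\Phi_+,e_1^*]=0,\qquad[\Phi_+,e_1]=\zeta t_1\Phi_-,\qquad[\Phi_-,e_1^*]=\zeta^{-1}t_1\Phi_+ .
\]
For $i=0$ the subscripts $\pm$ are exchanged. Taking adjoints, $\Psi_{-\mu}(\zeta)^*$ and $\Phi_{-\mu}(\zeta)^*$ satisfy the same relations with $-\zeta/q=\zeta/x$ in place of $\zeta$. They have the same normalization, so uniqueness gives the claim.
\end{proof}

From now on $\mathcal V$ also denotes the Hilbert space completion.

\section{Periodic models and charges of a wedge}\label{sec:periodic}

\subsection{Periodic fields}

Put $\xi=\ee^{-\ii\ep\theta}$. Functions of $\xi$ are $2L$-periodic functions of $\theta$, and the strip $\RR+\ii[0,\pi]$ becomes the annulus $\An=\{1\le|\xi|\le x^{-1}\}$. Let
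\[
\Psi_\mu[\theta]=(\mathsf gL)^{-1/2}\Psi_\mu(\xi),\qquad\Phi_\mu[\theta]=\mathsf g^{1/2}\Phi_\mu(\ii\xi),\qquad s_\ep(\theta)=\tau(-\ii\xi),
\]
and define $\bS_\ep$ as $\bS$, with $-\check R(\xi)$ and $s_\ep$ in place of $S_0$ and $s$. The function $s_\ep$ is inner on the strip, with simple zeros at $\ii\pi/2+L\ZZ$, and
\[
s_\ep(\theta+\ii\pi)=s_\ep(\theta)^{-1}=-s_\ep(-\theta),\qquad s_\ep(\theta+L)=-s_\ep(\theta).
\]
On the two boundary lines the entries of $\bS_\ep$ are bounded by $1$, and $|s_\ep'|=\sum_k|\cosh(\theta-kL)|^{-1}$ is uniformly bounded for small $\ep$. The convergence of the $q$-Gamma function to $\Gamma$ gives $\bS_\ep\to\bS$ and $s_\ep\to s$ as $\ep\to0$, locally uniformly near the closed strip.

On $\mathcal V^{\otimes(r+1)}$, with factors labelled $0,\dots,r$, let the field of type $0$ be $\Psi[\theta]$ on the factor $0$. Following \cite{JS98}, let the field of type $j\ge1$ be $\sum_\mu\Phi_\mu[\theta]\otimes\Psi_\mu[\theta]$ on the factors $j-1,j$. In the standard basis of $\K$ we denote these fields by $\psi_\alpha(\theta)=\sum_n\psi_{\alpha,n}\xi^n$. By Lemma \ref{lm:unitary}, $\psi_{\alpha,n}^*=x^n\psi_{\alpha,-n}$. By (V2), in which the two $\check R$-matrices cancel for a fermion, the continued matrix elements satisfy
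\begin{equation}\label{eq:exchange}
\psi_\alpha(\theta_1)\psi_\beta(\theta_2)=(\bS_\ep)^{\gamma\delta}_{\alpha\beta}(\theta_1-\theta_2)\,\psi_\gamma(\theta_2)\psi_\delta(\theta_1).
\end{equation}
Let $w=\xi_2/\xi_1$. For different types the left-hand side converges for $|w|\le1$. For equal types, (V1) and (V3) show that it extends to $0<|w|<x^{-1}$ with the singular part
\begin{equation}\label{eq:poles}
\frac1{2L}\Big(\frac{\delta_{\alpha\beta}}{1-w/x}+\frac{\Pi_{\alpha\beta}}{1+w/x}\Big).
\end{equation}
Here $\Pi_{\alpha\beta}$ is a number of modulus at most $1$ times a {\bf sign operator}, that is, a product of operators $(-1)^{\mathsf n}$ on some of the factors. Sign operators commute or anticommute with each field. We put $\Pi_{\alpha\beta}=0$ for different types.

\begin{lemma}\label{lm:modes}
We have $\|\psi_{\alpha,n}\|\le C_\ep\max(1,x^n)$.
\end{lemma}
\begin{proof}
Let $v$ be a unit vector of definite total degree. Summing over the indices of one type, put
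\[
\gamma(w)=\sum_\alpha\la v,\psi_\alpha(\theta_1)\psi_\alpha(\theta_2)v\ra=\sum_n\gamma_nw^n,\qquad\gamma_n=x^{-n}\sum_\alpha\|\psi_{\alpha,n}v\|^2\ge0 .
\]
The vector $u$ is an eigenvector of $\check R(1/w)$ with eigenvalue $F(1/w)/F(w)$, where
\[
F(w)=(1+xw)\,(x^6w^2)_\infty/(x^4w^2)_\infty .
\]
For a fermion put $F=1$. By \eqref{eq:exchange}, the function $k=F\gamma$ satisfies $k(w)=-k(1/w)$ for $x<|w|<x^{-1}$. Its Laurent coefficients $k_n$ in $|w|<x$ differ from those in this annulus by $O(x^{-n})$, uniformly in $v$, by \eqref{eq:poles}. Hence $k_n+k_{-n}\le C(x^n+x^{-n})$. By the $q$-binomial theorem $F$ has nonnegative Taylor coefficients, and $F(0)=1$. Thus $\gamma_n\le k_n\le k_n+k_{-n}$. As $\psi_{\alpha,n}$ is homogeneous, the claim follows.
\end{proof}

The {\bf Wiener norm} of a Laurent series on a product of closed annuli is the sum of the maximum moduli of its terms. It is submultiplicative. For $f$ holomorphic near $\An$, Lemma \ref{lm:modes} allows us to define the bounded operator $\psi(f)=\int_0^{2L}f^\alpha(\theta)\psi_\alpha(\theta)\dd\theta$ mode by mode. Similarly, $\psi(f_1)\cdots\psi(f_n)$ extends linearly to $\psi(G)$ for $\K^{\otimes n}$-valued $G$ holomorphic near $\An^n$, and $\|\psi(G)\|$ is bounded by a multiple of the Wiener norm on $\An^n$.

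Let $\omega_\ep$ be the state with density matrix $\varrho$ proportional to $x^{2D}$, where $D$ is now the total degree. It is invariant under $\beta_\lambda=\Ad\ee^{-\ii\lambda\ep D}$, and $\beta_\lambda(\psi(f))=\psi(f(\cdot-\lambda))$. For real $\lambda$, (V3) and Lemma \ref{lm:unitary} say that $\Phi[\lambda]:\mathcal V\to\mathcal V\otimes\CC^2$ is unitary. So
\[
\rho_\lambda(y)=\sum_\mu\Phi_\mu[\lambda]^*\,y\,\Phi_\mu[\lambda]
\]
is a unital endomorphism of $\B(\mathcal V)$. We write $\rho=\rho_0$, so that $\rho_\lambda=\beta_\lambda\rho\beta_{-\lambda}$. From $x^D\Phi_\mu[\lambda]^*=\Phi_{-\mu}[\lambda]x^D$ we get $\sum_\mu\Phi_\mu[\lambda]x^{2D}\Phi_\mu[\lambda]^*=x^{2D}$. Together with (V2), this shows for $\rho_\lambda$ acting on the factor $j$ and $f$ of type $j$ that
\begin{equation}\label{eq:rho}
\omega_\ep\circ\rho_\lambda=\omega_\ep,\qquad\rho_\lambda(\psi(f))=\psi(s_\ep(\cdot-\lambda)f).
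\end{equation}
The fields of type less than $j$ are fixed, and $\rho^2$ fixes the sign operators.

\subsection{The Wick formula}

For a function $G$ of two variables define the exchange and the contraction by
\begin{gather*}
(\sigma G)(\theta_2,\theta_1)=\bS_\ep(\theta_1-\theta_2)G(\theta_1,\theta_2),\\
\mathsf c\,G=\int_0^{2L}\big(\delta_{\alpha\beta}G^{\alpha\beta}(\theta+\ii\pi,\theta)+\Pi_{\alpha\beta}G^{\alpha\beta}(\theta+\ii\pi+L,\theta)\big)\dd\theta .
\end{gather*}
We call the second summand {\bf antipodal}. The polynomial $d(\xi_1,\xi_2)=(\xi_1^2-x^2\xi_2^2)(\xi_1^2-x\xi_2^2)$ cancels the poles of $\bS_\ep(\theta_1-\theta_2)$ on $\An^2$. By \eqref{eq:poles}, a matrix element of $\psi(G)-\mathsf c\,G$ is the integral of $G$ against the continued product of two fields over real $\theta_1,\theta_2$. This holds first for Laurent polynomials, by a shift of contour, and then by continuity. So \eqref{eq:exchange} gives
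\begin{equation}\label{eq:quadratic}
\psi(G)=\psi(\sigma G)+\mathsf c\,G-\mathsf c\,\sigma G\qquad\text{if $G/d$ is holomorphic near }\An^2 .
\end{equation}
We write $\sigma_l,\mathsf c_l$ for these operations on the positions $l,l+1$, keeping the sign operators in their place inside $\psi(\cdot)$.

\begin{proposition}\label{pr:wick}
Let $G$ be holomorphic near $\An^n$ with values in $\K_{j_1}\otimes\dots\otimes\K_{j_n}$, let $k$ be the first position at which the largest of the types $j_l$ occurs, and let $\Pi$ be a sign operator. Then
\begin{equation}\label{eq:recursion}
\omega_\ep(\psi(G)\Pi)=\sum_{l=k}^{n-1}\omega_\ep\big(\psi(\mathsf c_l\sigma_{l-1}\cdots\sigma_kG)\Pi\big).
\end{equation}
\end{proposition}
\begin{proof}
On the right-hand side $\xi_k$ is integrated over $|\xi_k|=x^{-1}$, where $\bS_\ep(\theta_k-\theta_m)$ is holomorphic for $\xi_m$ near $\An$. Thus the difference $\mu(G)$ of the two sides is defined and continuous in the Wiener norm on $\An^n$.

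Fix $0<\delta<\frac12$. Let $\|\cdot\|_*$ be the Wiener norm on the set where $x^{\delta}\le|\xi_m|\le x^{-1-\delta}$ for $m<k$, $x^{-\delta}\le|\xi_k|\le x^{-1+\delta}$, and $\xi_m\in\An$ for $m>k$. We claim that $|\mu(G)|\le C\|G\|_*$. It suffices to treat a monomial $G$, with exponent $p$ in $\xi_k$. By cyclicity of the trace, if $Y_1$ raises the degree by $N$ or $Y_2$ lowers it by $N$, then
\begin{equation}\label{eq:kms}
|\omega_\ep(Y_1Y_2)|\le\min(1,x^{2N})\|Y_1\|\|Y_2\| .
\end{equation}

Let $p<0$. Take for $Y_1$ the product of the first $k$ fields and use $\min(1,x^{2N})\le x^{\delta N}$. This bounds the left-hand side of \eqref{eq:recursion} by $C\|G\|_*$. The same bound holds for the right-hand side, since there $|\xi_k^p|=x^{-p}\le x^{-\delta p}$.

Let $p\ge0$. The product $\mathbf d=\prod_{m>k}d(\xi_k,\xi_m)$ is a monic polynomial in $\xi_k$. For $\xi_m\in\An$ its roots have modulus at most $x^{-1/2}$, so the expansion of $1/\mathbf d$ in $\xi_k^{-1}$ converges in Wiener norm on $|\xi_k|=x^{-1+\delta}$. Division with remainder therefore gives $G=\mathbf dG_1+G_2$, where $G_1,G_2$ are polynomials in $\xi_k$, $\deg G_2<\deg\mathbf d$ and $\|G_i\|_*\le C\|G\|_*$. As the degree of $G_2$ is bounded, $|\mu(G_2)|\le C\|G_2\|_*$. In $\psi(\mathbf dG_1)$ we move the $k$-th field to the right end by \eqref{eq:quadratic}. The terms $\mathsf c$ give exactly the right-hand side of \eqref{eq:recursion}. In the terms $\mathsf c\,\sigma$, the variable $\xi_k$ is integrated over $|\xi_k|=1$. These terms are thus bounded by a multiple of the Wiener norm of $G_1$ on $\{|\xi_k|=1\}\times\An^{n-1}$, which is at most $\|G_1\|_*$. The same holds for the remaining term, by \eqref{eq:kms} with the last field (times $\Pi$) as $Y_2$: a power $\xi_k^N$ has the weight $\min(1,x^{2N})\max(1,x^{-N})\le1$. This proves the claim.

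Now let $G$ be as in the statement, choose $\delta$ so small that $\|G\|_*<\infty$, and put $\chi=\prod_{j_l=j_k}s_\ep(\theta_l)^2$. The factors of $\chi$ belonging to a contracted pair cancel. So \eqref{eq:rho}, applied on the factor $j_k$, gives $\mu(G)=\mu(\chi^NG)$ for all $N$. The Wiener norm of $s_\ep^{2N}$ on $\An$ is $O(N)$, as it is controlled by the $C^1$-norms on the boundary circles. On the smaller annulus of $\xi_k$ it decays exponentially, because $|s_\ep|<1$ in the interior of $\An$. Hence $\|\chi^NG\|_*\to0$ and $\mu(G)=0$.
\end{proof}

The vacuum expectation values of the fields $\phi$ satisfy the same recursion, with $\bS$ in place of $\bS_\ep$, integrals over $\RR$ and no antipodal terms. Indeed, the creation part of the $k$-th field does not contribute, and its annihilation part is moved to the right by \eqref{eq:zf}. By iteration, in both cases the expectation value of a product of $n$ fields is a sum over pairings $\pi$ of terms
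\begin{equation}\label{eq:pairings}
\int K_\pi\prod_{(k<l)\in\pi}f_k(\theta_{kl}+\ii\pi)\,f_l(\theta_{kl})\dd\theta_{kl}.
\end{equation}
The kernel $K_\pi$ is one and the same polynomial in the entries of $\bS_\ep$ or $\bS$, evaluated on the boundary lines at differences of the $\theta_{kl}$. It factorizes if $\pi$ splits into two consecutive blocks. In the periodic case there are further terms with uniformly bounded kernels, in which at least one $f_k$ is shifted by $L$.

An {\bf admissible family} is a family $f_\ep=u_\ep f$, where $f\in\E_0$ and $u_\ep$ is a fixed finite product of real translates of $s_\ep$ and $s_\ep'$. We write $\psi(f_\ep)$ for the field of its $2L$-periodization. An {\bf admissible polynomial} $y_\ep$ is a fixed polynomial in such fields. Its limit $y\in\Po$ is the same polynomial in the fields $\phi(\lim f_\ep)$.

\begin{corollary}\label{co:limit}
For an admissible polynomial, $\omega_\ep(y_\ep)\to\la\Omega,y\Omega\ra$ as $\ep\to0$. Moreover, with constants $C,c>0$ independent of small $\ep$,
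\[
\big|\omega_\ep(y_\ep^*\beta_\lambda(y_\ep))-|\omega_\ep(y_\ep)|^2\big|\le C\ee^{-c\,\mathrm{dist}(\lambda,L\ZZ)^2}.
\]
\end{corollary}
\begin{proof}
The test functions obey uniform Gaussian bounds. Hence the antipodal terms within $y_\ep$ are $O(\ee^{-cL^2})$, and the terms \eqref{eq:pairings} converge by dominated convergence. For the second claim, a term in which a field of $y_\ep^*$ is paired with a field of $\beta_\lambda(y_\ep)$ obeys the stated bound. The other terms add up to $|\omega_\ep(y_\ep)|^2+O(\ee^{-cL^2})$.
\end{proof}

\subsection{Charges of a wedge}

Separating the mean rapidity $\vartheta$ from the rapidity differences, we write $\Omega^\perp=L^2(\RR,\mathrm d\vartheta;\G)$, where the boosts shift $\vartheta$. We regard $\eta\in\G$ as a wave function which is constant in $\vartheta$. For $\xi$ decreasing rapidly in $\vartheta$ we put $\la\eta,\xi\ra=\la\eta,\int\xi(\vartheta)\dd\vartheta\ra_\G$, and $\la\eta,\Omega\ra=0$. Note that for such $\xi\perp\Omega$
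\begin{equation}\label{eq:mean}
\Big\|\int\xi(\vartheta)\dd\vartheta\Big\|_\G^2=\int\la\xi,\ee^{-\ii\lambda K}\xi\ra\dd\lambda .
\end{equation}
The element $\eta_X$ below should be thought of as the part of the charge $X$ contained in $W_{\mathrm R}$, applied to the vacuum. The averaging in the proof is that of Mazur's inequality \cite{Mazur69}.

\begin{proposition}\label{pr:charges}
There are $\eta_K,\eta_Q\in\G$ with
\[
\|\eta_K\|^2\le\frac{r+1}{48\pi^2},\qquad\|\eta_Q\|^2\le\frac{r+1}{8\pi^2},
\]
which satisfy, for $X=K,Q$, the Ward identity
\begin{equation}\label{eq:ward}
\Lambda_{\eta_X}(ab')=\la b'^*\Omega,Xa\Omega\ra,\qquad a\in\Po,\ b'\in\Po'.
\end{equation}
\end{proposition}
\begin{proof}
Let $K_\ep=\ep D$, and let $Q_\ep$ be half of the total weight $\mathsf n$. Then $[X_\ep,\psi(f)]=\psi(Xf)$. By \eqref{eq:char} with $t=\ee^{-2\pi\ep}$, on one factor we have
\[
\Var\mathsf n\sim\frac1{2\pi\ep},\qquad\Var D\sim\sum_{k\ge1}\frac{(2k)^2t^{2k}}{(1-t^{2k})^2}\sim\frac{\pi^2}{6(2\pi\ep)^3}.
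\]
So $v_X=\lim\Var(X_\ep)/L$ is the constant in the statement.

Put $\ell_\ep(y)=\omega_\ep(X_\ep y)-\omega_\ep(X_\ep)\omega_\ep(y)$. This does not change if $y$ is replaced by $L^{-1}\int_0^L\beta_\lambda(y)\dd\lambda$. The Cauchy-Schwarz inequality gives
\[
|\ell_\ep(y_\ep)|^2\le\frac{\Var X_\ep}{L}\int_{-L}^L\Big(1-\frac{|\lambda|}L\Big)\Big(\omega_\ep(y_\ep^*\beta_\lambda(y_\ep))-|\omega_\ep(y_\ep)|^2\Big)\dd\lambda .
\]
For admissible $y_\ep$ the right-hand side tends to $v_X\|\int(y\Omega)(\vartheta)\dd\vartheta\|^2$, by Corollary \ref{co:limit} and \eqref{eq:mean}. Let $\ep\to0$ along a fixed ultrafilter. By the Riesz lemma there is $\eta_X\in\G$ with $\|\eta_X\|^2\le v_X$ and
\begin{equation}\label{eq:riesz}
\lim\ell_\ep(y_\ep)=\la\eta_X,y\Omega\ra\qquad\text{for all admissible polynomials}.
\end{equation}

Let $a,b$ be polynomials with test functions in $\E_0$, and let $\tilde b$ arise from $b^*$ by the shift $f\mapsto f(\cdot+\ii\pi)$. In the periodic model $\tilde b=\varrho^{1/2}b^*\varrho^{-1/2}$, so cyclicity of the trace gives
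\[
\ell_\ep(a\tilde b)-\overline{\ell_\ep(a^*\widetilde{b^*})}=\omega_\ep([X_\ep,a]\tilde b).
\]
On $\Hi$ we have $\tilde b\Omega=\Delta^{1/2}b^*\Omega=b'\Omega$ with $b'=JbJ$. In the limit we get $\Lambda_{\eta_X}(ab')=\la\Omega,[X,a]b'\Omega\ra$. This is \eqref{eq:ward}, since $[X,a]$ commutes with $b'$.
\end{proof}

\begin{lemma}\label{lm:two}
Let $\eta_X^{\alpha\beta}(\theta_1-\theta_2)$ be the two-particle component of $\eta_X$. The spinon component $\eta_Q^{12}-\eta_Q^{21}$ is nonzero almost everywhere. So is $\sum_\alpha\eta_K^{\alpha\alpha}$, where $\alpha$ runs over any one type.
\end{lemma}
\begin{proof}
Put $u_{\alpha\beta}=\sqrt2\,\overline{\eta_X^{\alpha\beta}}\in L^2(\RR)$. In \eqref{eq:ward} take $a=\phi(fe_\alpha)$ and a single reflected field $b'$ with $b'\Omega=ge_\beta$, where $f,g$ are Gaussians. With $F(\theta)=\int f(\theta+\theta')g(\theta')\dd\theta'$ we obtain
\[
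\int u_{\alpha\beta}(\theta)F(\theta)\dd\theta-\int\overline{u_{\alpha\beta}(\theta)}F(\theta+2\pi\ii)\dd\theta=(X_{\beta\alpha}F)(\ii\pi).
\]
This holds for all translates of $F$. So $\hat u(p)=\int u(\theta)\ee^{\ii p\theta}\dd\theta$ satisfies
\[
\hat u_{\alpha\beta}(p)=\ee^{-2\pi p}\,\overline{\hat u_{\alpha\beta}(-p)}+\ee^{-\pi p}X_{\beta\alpha}(p),
\]
where $K_{\beta\alpha}(p)=p\delta_{\alpha\beta}$ and $Q_{21}=-Q_{12}=\ii/2$. Hence the stated combinations are not identically zero, and $\ee^p\hat u_{\alpha\beta}\in L^2$. They are therefore boundary values of nonzero functions in the Hardy space of a strip, which vanish only on null sets.
\end{proof}

\section{Strict locality of the massless and massive models}\label{sec:local}

From now on we work with the even triple, and $\A(O)$ denotes its local algebras. We replace $\eta_X$ by its even component. This preserves the norm bounds and Lemma \ref{lm:two}, as well as \eqref{eq:ward} and \eqref{eq:riesz} for even polynomials. For real $h\in C_c^\infty(\RR^2)$ consider the wave function
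\[
\eta_X(h)=\int h(c)T(c)\eta_X\dd c=\hat h(P_+,P_-)\eta_X .
\]

\begin{lemma}\label{lm:smeared}
If $h$ is supported in $O$ and its moments of order $0$ and $1$ vanish, then $\eta_X(h)$ is a vector of $\Hi_\ev$ localized in $O$.
\end{lemma}
\begin{proof}
We have $|\hat h(p)|\le C\min(|p|,|p|^{-1})$. So $\int|\hat h(\ee^{-\vartheta}p_+,\ee^\vartheta p_-)|^2\dd\vartheta$ is bounded uniformly in $p_\pm\ge0$, and $\eta_X(h)$ is square integrable. If $c_1,c_2$ are the left and right corners of $O$, the products $ab'$ with $a\in\Po_\ev(c_2)$ and $b'\in\Po_\ev'(c_1)$ span a weakly dense $*$-subalgebra of $\A(O)'$. For $c\in O$, the Ward identity gives
\[
\Lambda_{T(c)\eta_X}(ab')=\la b'^*\Omega,T(c)XT(c)^*a\Omega\ra .
\]
The right-hand side is an affine function of $c$, so its integral against $h$ vanishes.
\end{proof}

Fix a double cone $O\subset W_{\mathrm R}$. Let $\mathcal L$ be the closure of the union of the spaces $\A(O_1)\Omega$ with $\overline{O_1}\subset O$, and let $e$ be the projection onto $\mathcal L$. The {\bf configuration} of a set of particles is the family of the sets of rapidities of each type. The next lemma uses the local conserved charges familiar from the form factor program \cite{Smirnov92}.

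\begin{lemma}\label{lm:decomposable}
The projection $e$ commutes with translations, with boosts and with all bounded Borel functions of the configuration.
\end{lemma}
\begin{proof}
Let $A\in\A(O_1)$ and $\zeta\perp\mathcal L$. The functions $\la\zeta,T(c)A\Omega\ra$ and $\la\zeta,\Delta^{\ii t}A\Omega\ra$ vanish near the origin and are boundary values of holomorphic functions. So they vanish identically, which proves the first two claims.

Fix a type $j$ and a sign with $m_j^\pm>0$. For odd $n>0$ let $I_n$ be the second quantization of multiplication by $\ee^{\mp n\theta}$ on type $j$. Then $0\le I_n\le C(P_++P_-)^n$. Since $n$ is odd, $[I_n,\phi(f)]=\phi(\ee^{\mp n\theta}f)$ for $f$ of type $j$. Also $I_n$ commutes with $J$, $T$ and the fields of the other types. Hence $\partial=\ii[I_n,\cdot\,]$ is a $*$-derivation of the polynomial algebra which generates $\A(O_1)'$. Let $A=A^*\in\A(O_1)$ be smooth under translations. For $B$ in that polynomial algebra,
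\[
\Lambda_{\ii I_nA\Omega}(B)=-\Lambda_{A\Omega}(\partial B)=0 .
\]
Thus $I_nA\Omega\in\mathcal L$ by Lemma \ref{lm:localized}. Such vectors $A\Omega$ are total in $\mathcal L$. If $p$ is the spectral projection of $P_++P_-$ for a bounded set, then the bounded self-adjoint operator $pI_n$ preserves $\mathcal L$. It follows that $e$ commutes with the spectral projections of $I_n$.

The odd power sums determine a finite family of positive numbers up to order. So the $I_n$, for all types, are countably many Borel functions which separate configurations. Therefore they generate the Borel $\sigma$-algebra.
\end{proof}

\begin{theorem}\label{th:local}
For every $r\ge0$ and every choice of the $m_j^\pm$, the even triple $(\M_\ev,T,\Omega)$ is strictly local.
\end{theorem}
\begin{proof}
Every double cone has a translate $O\subset W_{\mathrm R}$, so it suffices to show $\mathcal L=\Hi_\ev$. The space of two particles of type $j$ is $L^2(\{\theta_1<\theta_2\},\K_j\otimes\K_j)$. By Lemma \ref{lm:decomposable}, $e$ acts on it by a field of projections $e(\theta_1,\theta_2)$. Take $h=(\partial_+^2+\partial_-^2)h_0$, with $h_0$ real, supported in $O$ and of nonzero integral. On two-particle configurations $\hat h(P_+,P_-)$ is a nonzero analytic function. By Lemmas \ref{lm:localized} and \ref{lm:smeared}, the range of $e(\theta_1,\theta_2)$ therefore contains the two-particle components of $\eta_K$ and $\eta_Q$ almost everywhere.

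For a fermion, Lemma \ref{lm:two} now gives $e(\theta_1,\theta_2)=1$. For spinons, $e(\theta_1,\theta_2)$ commutes with $g\otimes\bar g$, because $V(g)$ preserves the local algebras. This representation is the sum of the singlet $\CC u$ and the triplet $u^\perp$. By Lemma \ref{lm:two} the range of $e(\theta_1,\theta_2)$ is orthogonal to neither of them, so again $e(\theta_1,\theta_2)=1$. Thus $\phi(f)\phi(g)\Omega\in\mathcal L$ whenever $f$ and $g$ have the same type.

The algebra $\mathcal N=\M_\ev\cap\{e\}'$ is invariant under the modular group and contains each $\A(O_1)$, so $\overline{\mathcal N\Omega}=\mathcal L$. By Takesaki's theorem, every $a\in\M_\ev$ with $a\Omega\in\mathcal L$ belongs to $\mathcal N$. Hence $\mathcal N$ contains the generators of $\M_\ev$, and $\mathcal L=\Hi_\ev$.
\end{proof}

\begin{corollary}\label{co:massless}
For every $r\ge1$, the even part of the massless triple {\rm(a)} defines a Haag-Kastler net which is asymptotically complete for waves and has a nontrivial S-matrix. The even part of the massive triple {\rm(b)} defines a Haag-Kastler net as well.
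\end{corollary}
\begin{proof}
The even part of (a) is the triple which \cite[Proposition 2.1]{BT} associates with the even chiral components and the restriction of $\tilde S$. On two spinons and two fermions of type $1$, with lightlike momenta $p_k$ and $p_l'$, the operator $\tilde S$ multiplies by $\prod_{k,l}\frac{1+\ii p_kp_l'}{1-\ii p_kp_l'}$, which is not constant.
\end{proof}

\section{The current net on the lightray}\label{sec:ray}

In this section $r=0$ and $T(t)=\ee^{\ii tP}$ with $P=\mathrm d\Gamma(\ee^\theta)$. We also use the opposite translation $T'(t)=\ee^{\ii tP'}$ with $P'=\mathrm d\Gamma(\ee^{-\theta})$.

We replace $\eta_K$ by its average over $\SU$. Writing $\Ad V(g)(Q^l)=\sum_k\mathcal R_{kl}(g)Q^k$, we put $\eta^k=3\int\mathcal R_{k3}(g)V(g)\eta_Q\dd g$. By Schur orthogonality, the $\eta^k$ form a triplet and satisfy \eqref{eq:ward} with $X=Q^k$ for even polynomials. The new $\eta_K$ and $\eta^3$ are orthogonal projections of the old $\eta_K$ and $\eta_Q$, so the norm bounds persist. For real $f\in C_c^\infty(\RR)$, with $\hat f(p)=\int f(t)\ee^{\ii pt}\dd t$, define
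\[
\jv^k(f)=\int f'(t)T(t)\eta^k\dd t,\qquad\tv(f)=\int f''(t)T(t)\eta_K\dd t .
\]
As in Lemma \ref{lm:smeared}, these vectors are localized in any open interval containing the support of $f$. Their norms are
\begin{equation}\label{eq:norms}
\|\jv^k(f)\|^2=\|\eta^3\|^2\int_0^\infty p|\hat f(p)|^2\dd p,\qquad\|\tv(f)\|^2=\|\eta_K\|^2\int_0^\infty p^3|\hat f(p)|^2\dd p .
\end{equation}

\subsection{Local Ward identities and an energy bound}

\begin{lemma}\label{lm:ward}
Let $f=1$ near the closure of $I=(t_1,t_2)$, with support in $(-\infty,t_3)$. For $A\in\A(I)$ and $a\in\Po_\ev(t_3)$,
\[
\Lambda_{\tv(f)}(Aa)=-\la A^*\Omega,Pa\Omega\ra,\qquad\Lambda_{\jv^k(f)}(Aa)=-\la A^*\Omega,Q^ka\Omega\ra .
\]
\end{lemma}
\begin{proof}
Write $f'=h_1+h_2$, with supports in $(-\infty,t_1)$ and $(t_2,t_3)$, so that $\int h_2=-1$. Then $\tv(f)=\xi_1+\xi_2$ with the vectors $\xi_i=\int h_i'(t)T(t)\eta_K\dd t$. By \eqref{eq:ward} with $b'=1$, $\Lambda_{\xi_1}$ vanishes on $\Po_\ev(t_1)$, hence on $\M_\ev(t_1)\ni Aa$. Since $T(t)KT(t)^*=K-tP$, we also have $\Lambda_{\xi_2}(ab')=-\la b'^*\Omega,Pa\Omega\ra$ for $b'\in\Po'_\ev(t_2)$. By weak continuity this holds for $b'=A$.

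For the currents the two summands are not square integrable, so we smear them with $T'$. Take a real $\chi\in C_c^\infty(0,1)$ with integral $1$, and for $\delta>0$ put
\[
\xi_1=\hat\chi(\delta P')\hat h_1(P)\eta^k,\qquad\xi_2=\hat\chi(-\delta P')\hat h_2(P)\eta^k,\qquad a_\delta=\Ad T'(-\delta)(a).
\]
The $\xi_i$ are vectors, because $PP'\ge1$ on $\Omega^\perp$. Since $\Ad T'(t)(\Po_\ev)\subset\Po_\ev$ for $t\le0$, the previous argument gives $\Lambda_{\xi_1+\xi_2}(Aa_\delta)=-\la A^*\Omega,Q^ka_\delta\Omega\ra$. Now
\[
\xi_1+\xi_2=\hat\chi(\delta P')\jv^k(f)+\big(\hat\chi(-\delta P')-\hat\chi(\delta P')\big)\hat h_2(P)\eta^k .
\]
The last term is bounded in norm, since $\int_0^\infty|\hat\chi(-p)-\hat\chi(p)|^2\dd p/p<\infty$, and it tends to zero pointwise as $\delta\to0$. So $\xi_1+\xi_2\to\jv^k(f)$ weakly, while $a_\delta\to a$ $*$-strongly.
\end{proof}

The next estimate comes from a twist of the XXZ chain in the manner of Lieb, Schultz and Mattis \cite{LSM61}.

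\begin{lemma}\label{lm:energy}
There is a constant $C$ such that for real $f\in C_c^\infty(-\infty,t_3)$ and $a\in\Po_\ev(t_3)$,
\[
|\la\jv^k(f),a^*a\Omega\ra|\le\la a\Omega,(P+C\|f\|_2^2)a\Omega\ra .
\]
\end{lemma}
\begin{proof}
By covariance and averaging it suffices to treat $t_3=0$ and $\eta_Q$ in place of $\eta^k$; we then write $\jv(f)$. We may assume that the test functions of $a$ lie in $\E_0$. In the first three steps we work in the periodic model and use the same letter $a$ there.

\emph{Step 1.} Call $y\in\B(\mathcal V)$ smooth if $\rho_\lambda(y)=\rho(y)+\lambda\dot\rho(y)+O(\lambda^2)$ in norm. The smooth elements form an algebra which contains the fields. We claim that
\[
\mathsf E(y):=\ii\,\omega_\ep(\rho(y)^*\dot\rho(y))\ge0 .
\]
The isometry $y\varrho^{1/2}\mapsto\rho(y)\varrho^{1/2}$ of the Hilbert-Schmidt space commutes with the Tomita operator, and $\rho_\lambda=\beta_\lambda\rho\beta_{-\lambda}$. By \cite[Lemma A.1]{BT} and the three-lines theorem, $F(\lambda)=\omega_\ep(\rho(y)^*\rho_\lambda(y))$ extends holomorphically to $-\pi<\operatorname{Im}\lambda<0$, continuously up to the boundary, with $|F|\le F(0)$. The expansion $F(\lambda)=F(0)-\ii\lambda\mathsf E(y)+O(\lambda^2)$ extends from $\RR$ to the strip by the Phragm\'en-Lindel\"of principle. The claim follows.

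\emph{Step 2.} The operators $\rho^{j-1}(\Phi_\mu[0]^*\Phi_\nu[0])$ are matrix units of a copy of $M_2(\CC)$, which we call the site $j\ge1$. The sites $1,\dots,m$ commute with each other and with the range of $\rho^m$. The spin of the site $j$, with eigenvalues $\pm\frac12$, is $\rho^{j-1}(Q_\ep)-\rho^j(Q_\ep)$.

Let $y$ belong to the sites $1,\dots,m-2$. Then $y$ is a matrix conjugated by the unitary $W=\Phi[0]\cdots\Phi[0]$ with $m$ factors, and $\rho_\lambda(y)$ is the same matrix conjugated by $W\Phi[\lambda]$. Moving $\Phi[\lambda]$ to the left through $W$ by (V2) produces $m$ unitary matrices $\check R=1+\ii\lambda\mathsf h+O(\lambda^2)$ on neighbouring tensor factors. To first order in $\lambda$ the resulting matrix does not act on the last factor, so that $\Phi[\lambda]$ cancels against its adjoint. Thus $y$ is smooth and
\[
\dot\rho(y)=-\ii\sum_{j<m}[\mathsf h_j,\rho(y)],
\]
where $\mathsf h_j$ is $\mathsf h$ on the sites $j,j+1$. The matrix $\mathsf h$ is self-adjoint and commutes with the total spin. Its norm is bounded as $\ep\to0$, since $\bS_\ep\to\bS$ near $0$.

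\emph{Step 3.} Let $g_1,\dots,g_{m-1}$ be real with sum zero. Then $G=\sum_ng_n\rho^{m-1-n}(Q_\ep)$ belongs to the sites $1,\dots,m-2$. On polynomials $\rho$ and $\dot\rho$ commute, by \eqref{eq:rho}. Hence
\[
\mathsf E(\ee^{\ii G}\rho^m(a))=\mathsf E(a)+\omega_\ep\big(Y\rho^{m+1}(a^*a)\big),\qquad
Y=\sum_{j<m}\big(\ee^{-\ii\rho(G)}\mathsf h_j\ee^{\ii\rho(G)}-\mathsf h_j\big).
\]
The coefficients in $\rho(G)$ of the spins at $j$ and $j+1$ differ by $g_{m-j}$. So $Y\le-\dot\rho(G)+C\sum g_n^2$, and both sides commute with $\rho^{m+1}(a^*a)$. Differentiating the constant function $\omega_\ep(\rho_\lambda(G\rho^m(a^*a)))$ gives
\[
-\omega_\ep\big(\dot\rho(G)\rho^{m+1}(a^*a)\big)=\omega_\ep\big(\rho(G)\dot\rho\rho^m(a^*a)\big)=\sum_ng_n\ell_\ep\big(\dot\rho\rho^n(a^*a)\big),
\]
where $\ell_\ep$ is the functional belonging to $Q$. By Step 1,
\[
0\le\mathsf E(a)+\sum_ng_n\ell_\ep\big(\dot\rho\rho^n(a^*a)\big)+C\sum_ng_n^2\,\omega_\ep(a^*a).
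\]

\emph{Step 4.} All polynomials here are admissible. Put $U=\Gamma(s)$ and $H=\mathrm d\Gamma(1/\cosh\theta)$, and note that $s'=\ii s/\cosh$. By Corollary \ref{co:limit} and \eqref{eq:riesz},
\[
0\le\la a\Omega,Ha\Omega\ra-\ii\sum_ng_n\la\eta_Q,HU^{n+1}a^*a\Omega\ra+C\sum_ng_n^2\|a\Omega\|^2 .
\]
As $\eta_Q$ is boost invariant, we may replace $\theta$ by $\theta-\log2N$ in $U$ and $H$. As $N\to\infty$ we then have, pointwise on configurations, $NH\uparrow P$ and $U^n\to T(t)$ for $n/N\to t$. Suppose $\int f=0$ and take $g_n=\int_{-(n+1)/N}^{-n/N}f$. Multiplying by $N$ and using dominated convergence, we get
\[
0\le\la a\Omega,Pa\Omega\ra-\la\jv(f),a^*a\Omega\ra+C\|f\|_2^2\|a\Omega\|^2 .
\]
For general $f$ apply this to $f-f_R$, where $f_R(t)=f(t/R)/R$. As $R\to\infty$, $\|f_R\|_2\to0$, and $\|\jv(f_R)\|\to0$ as in \eqref{eq:norms}. Finally replace $f$ by $-f$.
\end{proof}

\subsection{The current algebra}

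\begin{proposition}\label{pr:currents}
There are Wightman fields $\J^k$ on $C^\infty(P)\subset\Hi_\ev$ with $\J^k(f)\Omega=\jv^k(f)$ and
\begin{equation}\label{eq:km}
[\J^k(f),\J^l(g)]=\ii\epsilon_{klm}\J^m(fg)+\frac{\ii\kappa}{4\pi}\delta_{kl}\int fg',\qquad\kappa=1 .
\end{equation}
For real $f$ supported in $I$, $\J^k(f)$ is essentially self-adjoint on every core of $P$, and its closure is affiliated with $\A(I)$.
\end{proposition}
\begin{proof}
Since $\jv^k(f)$ is localized in $I$, the formula $\J^k(f)B\Omega=B\jv^k(f)$, $B\in\A(I)'$, defines a symmetric operator whose closure is affiliated with $\A(I)$. For $t_3$ to the right of $I$, the dense subspace $\Po_\ev(t_3)\Omega\subset C^\infty(P)$ is invariant under $T(t)$, $t\ge0$. So it is a core for all powers of $P$. On it we have $\pm\J^k(f)\le P+C\|f\|_2^2$ by Lemma \ref{lm:energy}, and $[P,\J^k(f)]=\ii\J^k(f')$. By the commutator theorem \cite[Theorem X.36]{RS}, $\J^k(f)$ is $P$-bounded and essentially self-adjoint on every core of $P$. Its closure agrees with that of the symmetric operator above, so it does not depend on $t_3$ or $I$. Iterating the commutator shows that it preserves $C^\infty(P)$, with bounds by Sobolev norms of $f$.

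We determine the commutator as in the L\"uscher-Mack theorem \cite{Mack88}. By locality and translation covariance, $[\J^k(f),\J^l(g)]\Omega=\sum_nO_n(f^{(n)}g)$, a finite sum with unique translation covariant vector-valued distributions $O_n$. Write $\|O_n(g)\|^2=\int|\hat g|^2\dd\nu_n$. Dilation covariance gives $\nu_n([0,p])=p^{2-2n}\nu_n([0,1])$. So $O_n=0$ for $n\ge2$, and $O_1$ takes values in $\CC\Omega$. To find $O_0$, take $f=1$ near an interval containing the support of $g$. Apply Lemma \ref{lm:ward} to the spectral truncations $A$ of $\J^l(g)$ and pass to the limit. This gives $[\J^k(f),\J^l(g)]\Omega=Q^k\jv^l(g)=\ii\epsilon_{klm}\jv^m(g)$. The multiple of $\Omega$ is read off from \eqref{eq:norms} and $\SU$-covariance. Thus \eqref{eq:km} holds on $\Omega$ with $\kappa=8\pi^2\|\eta^3\|^2$. By locality it holds on $\Po_\ev(t_3)\Omega$ for large $t_3$, hence on $C^\infty(P)$.

By the Sobolev bounds we may split test functions into positive and negative frequencies. So \eqref{eq:km} and the spectrum condition determine all Wightman functions. They are those of the vacuum module of $\widehat{\mathfrak{su}}(2)$ at level $\kappa$, which is unitary only if $\kappa$ is a nonnegative integer. Now $\kappa\ne0$ by \eqref{eq:ward}, and $\kappa\le1$ by Proposition \ref{pr:charges}.
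\end{proof}

We use the following known facts on the level $1$ current net $\SU_1$. It is strongly additive \cite{Wassermann98}. It has no proper irreducible local extension: such an extension has finite index \cite[Section 2]{KL04}, and the only nontrivial sector has conformal weight $\frac14$. Its vacuum space has no $\SU$-invariant vector of weight $1$, and up to a scalar exactly one of weight $2$. The latter belongs to the Sugawara stress tensor $\Theta$, whose central charge is $1$, that is,
\begin{equation}\label{eq:sugawara}
\|\Theta(f)\Omega\|^2=\frac1{48\pi^2}\int_0^\infty p^3|\hat f(p)|^2\dd p .
\end{equation}

\begin{theorem}\label{th:zz}
The even part of the one-dimensional Borchers triple with scattering matrix $S_0$ is unitarily equivalent to the Borchers triple of the net $\SU_1$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:local} and \cite{GLW98}, $\A$ is a M\"obius covariant net on $\Hi_\ev$. The vectors localized in $I$ form its standard subspace $H(I)$. Let $\B(I)\subset\A(I)$ be generated by the currents, and let $e$ be the projection onto their cyclic subspace. Their Wightman domain is a core for $Pe$, so by Proposition \ref{pr:currents} the net $\B e$ is $\SU_1$.

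The half-line algebras of $\B$ are invariant under the dilations about their end points. By Takesaki's theorem, $e\A(t_1,t_2)e$ is therefore contained in $\B(t_1,\infty)e\cap\B(-\infty,t_2)e$. This is $\B(t_1,t_2)e$ by strong additivity. So $e$ preserves each $H(I)$ and commutes with the modular groups of all intervals. Hence $\B$ is a M\"obius covariant subnet.

Next we show that $\tv(f)=\Theta(f)\Omega$. The vector $e\tv(f)$ is $\SU$-invariant and lies in $H(I)$ if $f$ is supported in $I$. Consider an irreducible M\"obius summand of lowest weight $n$ in the invariant part of $e\Hi_\ev$, realized on $L^2(\RR_+,p^{2n-1}\mathrm dp)$. By translation and dilation covariance, the component of $e\tv(f)$ in it is $\gamma p^{2-n}\hat f(p)$ with a constant $\gamma$. Vectors of this representation localized in a bounded interval are Fourier transforms of compactly supported distributions \cite{GLW98}, hence entire. So $\gamma=0$ for $n>2$. It follows that $e\tv(f)=\alpha\Theta(f)\Omega$, and $\alpha$ is real as both vectors lie in $H(I)$.

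Let $f,I,t_3$ be as in Lemma \ref{lm:ward}, and let $A\in\B(I)$ be smooth under translations. By weak continuity, $\Lambda_{\tv(f)}(AB)=-\la PA^*\Omega,B\Omega\ra$ for all $B\in\B(t_3,\infty)$. The same identity holds for $\Theta(f)\Omega$, since $\Theta(f)$ generates the translations on $\B(I)$. Thus $\alpha=1$. On the other hand, $\|\tv(f)\|\le\|\Theta(f)\Omega\|$ by Proposition \ref{pr:charges}, \eqref{eq:norms} and \eqref{eq:sugawara}. Hence $\tv(f)=e\tv(f)=\Theta(f)\Omega$.

Finally let $A\in\A(I)\cap\B(I)'$. By locality and strong additivity, $A$ commutes with all local algebras of $\B$. For $a\in\Po_\ev(t_3)$ the operator $Aa$ thus commutes with $\Theta(f)$, so $\Lambda_{\tv(f)}(Aa)=0$. By Lemma \ref{lm:ward}, $A^*\Omega$ is orthogonal to the range of $P$. So $A$ is a scalar. Therefore $\A$ is an irreducible local extension of $\SU_1$, and $\A=\B$.
\end{proof}

For $r=1$, the chiral components of the net in Corollary \ref{co:massless} are therefore $\SU_1$ and the even part of the free fermion. This pair is the infrared fixed point predicted in \cite{ADJ98} for a current-current interaction between the levels $2$ and $1$. We make no claim about a Lagrangian.

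\begin{corollary}
For every symmetric inner function $\varphi$ on the upper half-plane, $\Gamma(\varphi(\ee^\theta))$ implements an $\SU$-equivariant Longo-Witten endomorphism of $\SU_1$. In particular, $T'(t)$, $t\le0$, implements a one-parameter semigroup of such endomorphisms with positive generator.
\end{corollary}
\begin{proof}
Multiplication by $\varphi(\ee^\theta)$ maps the one-particle standard subspace into itself \cite{LW11}. Its second quantization commutes with $T$, $V$ and the particle number. So the claim follows from \cite[Remark 3.14]{BT} and Theorem \ref{th:zz}.
\end{proof}

\begin{remark}
The full one-dimensional triple of $S_0$ is not strictly local. Otherwise it would give a strongly additive net \cite{GLW98}. Its $\ZZ_2$-fixed point net would be strongly additive as well \cite{Xu05}, hence equal to $\SU_1$ by Theorem \ref{th:zz}. But $\SU_1$ has no proper irreducible local extension. So the conjecture holds only after passing to the even part.
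\end{remark}

\section{Outlook}\label{sec:outlook}

We proved strict locality for one family of the triples of \cite{BT}, and we do not have a criterion for general scattering data. In particular, the $\mathrm O(N)$ examples of \cite{BT} and the sigma models of \cite{ZZ92}, which have spinons of both chiralities, are not covered. The argument of Section \ref{sec:local} uses the periodic models only through Proposition \ref{pr:charges}. For the sigma models one expects the analogous bound for $K$ but not for $Q$, so their currents seem to need a new estimate.

It would also be interesting to treat the sine-Gordon S-matrix at other couplings. The natural periodic model is the elliptic algebra of \cite{FIJKMY}, for which one would need analogues of the facts in Section \ref{sec:vo}, including unitarity.

\appendix
\section{Boundedness of the fields}

\begin{lemma}\label{lm:bounded}
For $f\in\E$, the operator $\phi(f)$ is bounded.
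\end{lemma}
\begin{proof}
Summing \eqref{eq:zf} over the indices of one type $j$ gives
\[
\sum_\alpha z_\alpha(\theta)z_\alpha^\dagger(\theta')=\dim\K_j\,\delta(\theta-\theta')+\lambda(\theta-\theta')\sum_\alpha z^\dagger_\alpha(\theta')z_\alpha(\theta),
\]
where $\lambda(\theta)=\sum_k\lambda_k\theta^k$ is holomorphic near $0$. We have $\lambda_0=-\dim\K_j<0$, because $S_0(\ii\pi)=-E$. Choose $\delta>0$ with $\sum_{k\ge1}|\lambda_k|\delta^k\le\frac14$, and fix an interval of length $\delta$. Let $M_n$ be the supremum of $\sum_\alpha\|z_\alpha^\dagger(g)\xi\|^2$ over scalar functions $g$ of norm $1$ supported there and unit vectors $\xi$ with at most $n$ particles. In this sum the contribution of $\lambda_0$ is nonpositive. Expanding $(\theta-\theta')^k$ about the midpoint of the interval, that of $\lambda_k$ is at most $2|\lambda_k|\delta^kM_{n-1}$. So $M_n\le2+\frac12M_{n-1}$, and $M_n\le4$ for all $n$. Decomposing $\RR$ into intervals of length $\delta$ proves the claim.
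\end{proof}

\end{document}
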